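\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the Koerts--Moore--Spirkl theorem on orientations of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koerts, Moore, and Spirkl determined which orientations of cycles are forced by linear minimum out-degree together with large chromatic number. We give a short proof of their theorem. A single extremal choice of a vertex set yields all the orientations that are forced, and a single construction avoids the others.
\end{abstract}

\section{Introduction}

A question of Erd\H{o}s and Simonovits~\cite{ES} asks how large the minimum degree of a graph with no copy of a given odd cycle must be before its chromatic number is bounded. For triangles, a construction of Hajnal (see~\cite{ES}) and a theorem of Thomassen~\cite{T1} place the threshold at one third of the number of vertices. For longer odd cycles, Thomassen~\cite{T2} proved that any positive proportion is enough. The corresponding \emph{chromatic threshold} is now known for every forbidden graph, by work of Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM}; see~\cite{HL} for a recent survey.

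Koerts, Moore, and Spirkl~\cite{KMS} studied the same problem for digraphs. To state their result, call the maximal directed subpaths of an oriented cycle its \emph{blocks}, with the convention that a directed cycle is a single block. The \emph{length} of a block is its number of arcs.

\begin{theorem}[Koerts, Moore, and Spirkl~\cite{KMS}]\label{thm:main}
Let $C$ be an orientation of a $k$-cycle, where $k\ge2$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every $\varepsilon>0$ there is a constant $c\ge 1$ such that $C$ is a subdigraph of every digraph $D$ with $\chi(D)\ge c$ and minimum out-degree at least $\varepsilon|V(D)|$.
\item[\rm(ii)] $C$ has at least three blocks, or it has two blocks and each has length at least two.
\end{enumerate}
\end{theorem}

We quantify $\varepsilon$ as in the abstract of~\cite{KMS}. When (ii) fails, counterexamples can be expected only for small $\varepsilon$, since for $\varepsilon\ge1$ no digraph meets the degree condition. We construct them for all $\varepsilon\le 1/(4k+8)$ when $k\ge3$.

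The original proof that (ii) implies (i) consists of three separate arguments. Two covering arguments deal with the cycles containing $\rightarrow\leftarrow\rightarrow\leftarrow$ and $\rightarrow\rightarrow\leftarrow\leftarrow$, and an iteration producing so-called cohesive sets deals with the rest. We replace all three by one choice. To each vertex set $W$ we associate a set $X_W$ of vertices with many out-neighbours in $W$, and we maximize $\chi(X_W)/|W|^r$. Maximality implies that, for every large $U\subseteq W$, the vertices of $X_W$ with few out-neighbours in $U$ carry at most a third of the chromatic number of $X_W$. The cycle can then be assembled from two paths.

Embedding two paths in turn and joining them through two further vertices is an idea from~\cite[Lemma 2.5]{KMS}. Our extremal choice is related to the cohesive sets used there and to the booster arguments of {\L}uczak and Thomass\'e~\cite{LT}. Optimizing a ratio in place of iterating is a familiar device, used for instance by Petridis~\cite{P}. As in~\cite{KMS}, the paths are supplied by a theorem of Burr, which we need only in the following weak form.

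\begin{theorem}[Burr~\cite{B}]\label{thm:burr}
A digraph of chromatic number at least $k^2$ contains every oriented tree on at most $k$ vertices.
\end{theorem}

Anti-parallel arcs do no harm here, as deleting one arc from each such pair preserves the chromatic number. The only other result we use is Ramsey's theorem.

For the converse, the main construction of~\cite{KMS} enlarges a shift graph, attaches two families of vertices indexed by bipartitions of its alphabet, connects these families by a path, and balances the parts by repeated cloning. We keep the shift graph and the bipartitions, but simply send arcs from the shift graph into a blown-up directed cycle, with no arcs coming back. No cloning or balancing is then needed. Such one-way attachments also occur in constructions of Xue~\cite{X} for a related problem, and shift hypergraphs are used for chromatic thresholds in~\cite{Hyp}.

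Section~\ref{sec:forced} proves that (ii) implies (i). Section~\ref{sec:construction} gives the construction and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:related} compares the constants with those of~\cite{KMS}.

\subsection{Notation and terminology}

Digraphs are finite and have no loops or parallel arcs; anti-parallel arcs are permitted. We write $N^+(v)$ for the set of out-neighbours of $v$. A \emph{sink} is a vertex with no out-neighbours. The chromatic number $\chi(D)$ is that of the underlying graph. For $S\subseteq V(D)$ we abbreviate $\chi(D[S])$ to $\chi(S)$, so that $\chi(\emptyset)=0$ and $\chi(S\cup T)\le\chi(S)+\chi(T)$. A path may consist of a single vertex. We write $[m]=\{1,\dots,m\}$.

\section{Orientations of cycles with two sinks or two long blocks}\label{sec:forced}

We begin with the extremal choice, which does not involve the cycle.

\begin{lemma}\label{lem:choice}
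Let $0<\alpha<1/2$ and $r=3/(2\alpha)$. If $D$ is a digraph with $n$ vertices and minimum out-degree at least $2\alpha n$, then there are non-empty sets $X,W\subseteq V(D)$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Every vertex of $X$ has at least $\alpha n$ out-neighbours in $W$. In particular, $|W|\ge\alpha n$.
\item[\rm(b)] $\chi(X)\ge\alpha^r\chi(D)$.
\item[\rm(c)] For every $U\subseteq W$ with $|U|\ge\alpha|W|$, the set $B(U)$ of vertices of $X$ with at most $\alpha|U|$ out-neighbours in $U$ satisfies $\chi(B(U))\le\chi(X)/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq V(D)$, let
\[
X_S:=\{v\in V(D) : |N^+(v)\cap S|\ge\alpha(n+|S|)\}.
\]
Then $X_\emptyset=\emptyset$, and $X_{V(D)}=V(D)$ by the degree condition. Choose a non-empty set $W$ maximizing $\chi(X_W)/|W|^r$, and let $X:=X_W$. Thus
\begin{equation}\label{eq:max}
\chi(X_S)\le\left(\frac{|S|}{|W|}\right)^{r}\chi(X)\qquad\text{for all }S\subseteq V(D).
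\end{equation}
The maximum is positive, so $X\ne\emptyset$, and (a) holds by the definition of $X_W$. Taking $S=V(D)$ in \eqref{eq:max} and using $|W|\ge\alpha n$ gives (b).

For (c), each vertex of $B(U)$ has at least $\alpha(n+|W|)-\alpha|U|=\alpha(n+|W\setminus U|)$ out-neighbours in $W\setminus U$. Hence $B(U)\subseteq X_{W\setminus U}$, and \eqref{eq:max} gives
\[
\chi(B(U))\le(1-\alpha)^r\chi(X)\le e^{-3/2}\chi(X)\le\chi(X)/3.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:forced}
Let $0<\varepsilon<1$, and let $C$ be an orientation of a $k$-cycle that satisfies {\rm(ii)}. Then every digraph $D$ with minimum out-degree at least $\varepsilon|V(D)|$ and $\chi(D)\ge6k^2(2/\varepsilon)^{3/\varepsilon}$ contains $C$.
\end{theorem}

\begin{proof}
If $C$ has at least three blocks, then it has at least four, since its blocks alternate in direction. It therefore has two sinks, which we call $w_1$ and $w_2$. If $C$ has two blocks, let $w_1$ and $w_2$ be the neighbours of its unique sink; by (ii), they are internal vertices of the two blocks. In either case $C-\{w_1,w_2\}$ consists of two paths $P$ and $Q$, where in the two-block case we take $P$ to be the sink. Let $p_i$ and $q_i$ be the neighbours of $w_i$ in $P$ and in $Q$. Then, for $i=1,2$, the cycle contains
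\[
p_i\rightarrow w_i\leftarrow q_i\quad\text{in the first case,}\qquad
p_i\leftarrow w_i\leftarrow q_i\quad\text{in the second.}
\]
We embed $P$, then $Q$, then $w_1$ and $w_2$, using the same names for their images in $D$.

Let $n:=|V(D)|$, and apply Lemma~\ref{lem:choice} with $\alpha=\varepsilon/2$, so that $r=3/\varepsilon>3$. By (b) we have $\chi(X)\ge6k^2$. Note also that $n\ge\chi(D)\ge k/\alpha^3$.

First we embed $P$ and find sets $U_1,U_2\subseteq W$, each of size at least $\alpha|W|$, such that every vertex of $U_i$ is joined to $p_i$ in the direction required of $w_i$. In the first case, embed $P$ in $D[X]$ by Theorem~\ref{thm:burr}, and let $U_i:=N^+(p_i)\cap W$. Then $|U_i|\ge\alpha n\ge\alpha|W|$ by (a). In the second case, at least $\varepsilon n|W|$ arcs have their tail in $W$, so some vertex has at least $\varepsilon|W|$ in-neighbours in $W$. Take this vertex as $p_1=p_2$, and let $U_1=U_2$ be the set of its in-neighbours in $W$.

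Next, let $X':=X\setminus(B(U_1)\cup B(U_2)\cup V(P))$. By (c),
\[
\chi(X')\ge\chi(X)/3-k\ge k^2,
\]
so Theorem~\ref{thm:burr} allows us to embed $Q$ in $D[X']$.

Finally, since $q_i\in X\setminus B(U_i)$, the number of out-neighbours of $q_i$ in $U_i$ exceeds
\[
\alpha|U_i|\ge\alpha^2|W|\ge\alpha^3n\ge k.
\]
Only $k-2$ vertices have been used so far. We can therefore pick distinct unused vertices $w_1\in N^+(q_1)\cap U_1$ and $w_2\in N^+(q_2)\cap U_2$, and these complete a copy of $C$.
\end{proof}

\section{A construction for directed cycles and cycles with one arc reversed}\label{sec:construction}

For $k\ge3$, let $F_k$ consist of a directed path $x_1\rightarrow x_2\rightarrow\dots\rightarrow x_k$ and the arc $x_1\rightarrow x_k$. The only orientations of a $k$-cycle that violate (ii) are $F_k$ and the directed cycle.

\begin{theorem}\label{thm:construction}
For all integers $k\ge3$ and $c\ge1$, there is a digraph $D$ with $\chi(D)>c$ and minimum out-degree at least $|V(D)|/(4k+8)$ that contains neither $F_k$ nor a directed cycle of length at most $k$.
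\end{theorem}

\begin{proof}
By Ramsey's theorem~\cite{R}, there is an $m$ such that, whenever the $(k-1)$-subsets of $[m]$ are coloured with $c$ colours, some $k$-subset of $[m]$ has all its $(k-1)$-subsets coloured alike. Let $H$ be the directed shift graph (see~\cite{EH}) whose vertices are the increasing $(k-1)$-tuples from $[m]$, with an arc
\[
(a_1,\dots,a_{k-1})\rightarrow(a_2,\dots,a_k)\qquad\text{for all }1\le a_1<\dots<a_k\le m.
\]
The choice of $m$ ensures that $\chi(H)>c$.

To obtain $D$, add to $H$ disjoint sets $V_0,\dots,V_k$ of $2^m$ new vertices each, together with all arcs from $V_i$ to $V_{i+1}$, indices taken modulo $k+1$. Identify the vertices of $V_1$ with the subsets of $[m]$, and for $A\in V_1$ add the arc
\[
(a_1,\dots,a_{k-1})\rightarrow A\qquad\text{whenever }a_1\in A\text{ and }a_{k-1}\notin A.
\]
Then $\chi(D)>c$. Every out-degree is at least $2^m/4$, and $|V(D)|\le(k+2)2^m$, so the degree condition holds.

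No arc enters $H$ from outside, and first entries strictly increase along the arcs of $H$. Hence every directed cycle of $D$ avoids $H$, and so has length divisible by $k+1$.

Suppose that $x_1,\dots,x_k$ form a copy of $F_k$ in $D$. If $x_k$ lies in $H$, then so do all the $x_i$. As out-neighbours of $x_1$ in $H$, the tuples $x_2$ and $x_k$ have the same first entry. This is impossible, since first entries increase along the path from $x_2$ to $x_k$.

So $x_k$ lies outside $H$. Give the vertices of $H$ level $0$ and those of $V_i$ level $i$. An arc with its head in $H$ preserves the level, and every other arc raises it by one modulo $k+1$. Comparing the path $x_1\rightarrow\dots\rightarrow x_k$ with the arc $x_1\rightarrow x_k$, we see that the number of vertices among $x_2,\dots,x_k$ lying outside $H$ is congruent to $1$ modulo $k+1$, and hence equals $1$. Thus $x_2,\dots,x_{k-1}$ lie in $H$, and so does $x_1$, as it is an in-neighbour of $x_2$. It follows that $x_k$ is a set $A\in V_1$. The tuple $x_{k-1}$ arises from $x_1$ by $k-2$ shifts, so its first entry is the last entry of $x_1$. The arc $x_{k-1}\rightarrow A$ puts this entry in $A$, while the arc $x_1\rightarrow A$ excludes it from $A$, a contradiction.
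\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, then (i) follows from Theorem~\ref{thm:forced}, the case $\varepsilon\ge1$ being vacuous. If (ii) fails and $k\ge3$, then Theorem~\ref{thm:construction} shows that (i) fails for $\varepsilon=1/(4k+8)$. If $k=2$, then (ii) fails, and $C$ is a directed $2$-cycle or a pair of parallel arcs. The digraphs of Theorem~\ref{thm:construction} with $k=3$ contain neither, so (i) fails as well.
\end{proof}

\section{Related problems}\label{sec:related}

The constant in Theorem~\ref{thm:forced} depends on $\varepsilon$ as $(1/\varepsilon)^{O(1/\varepsilon)}$, like the bound in~\cite{KMS} for general cycles with at least three blocks. For cycles containing $\rightarrow\leftarrow\rightarrow\leftarrow$ or $\rightarrow\rightarrow\leftarrow\leftarrow$, the separate arguments of~\cite{KMS} give bounds polynomial in $1/\varepsilon$, which our uniform argument does not recover. We do not know the answer to the following.

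\begin{question}
For each fixed $C$ satisfying {\rm(ii)}, can the constant $c$ in Theorem~\ref{thm:main} be bounded by a polynomial in $1/\varepsilon$?
\end{question}

Koerts, Moore, and Spirkl also ask which values of $\varepsilon$ force a given digraph when the chromatic number is large. For $F_k$, their construction shows that $\varepsilon=2^{-2k-3}$ does not suffice, and Theorem~\ref{thm:construction} improves this to $\varepsilon=1/(4k+8)$. For the directed $k$-cycle, their separate example is better than ours by a constant factor, as it covers every $\varepsilon<1/(k+1)$. It would be interesting to find the exact thresholds for these two families.

\end{document}
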